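\documentclass[preprint,prl,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\begin{document}

\title{How many quanta does it take to control black hole evaporation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the final-state model of Horowitz and Maldacena, the transfer of information to the
Hawking radiation depends on the quantum state at the horizon. We determine when this
dependence can be exploited by an agent who knows the random final state and may prepare
any horizon state in a given subspace. The threshold is set by the partial traces of the
projector onto that subspace. Below it the fidelity is fixed by the Schmidt coefficients
of the horizon state, simultaneously for all such states. Above it the agent can erase the
information. For thermal bosonic radiation with a bounded number of quanta above the Unruh
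vacuum, we find the exact range of information rates that survives every horizon state.
This range is bounded from below as well as from above, and it closes at a critical density
of quanta. A subextensive number of quanta has no effect on it. In a qubit model, Lloyd's
fidelity $(8/3\pi)^2$ can be improved only by exciting three quarters of the Hawking pairs.
\end{abstract}

\maketitle

Hawking's calculation of black hole radiation \cite{Hawking} suggests that the information
carried by collapsing matter is lost. Horowitz and Maldacena (HM) \cite{HM} proposed to
avoid this conclusion by a final-state boundary condition (FBC) at the singularity, which
teleports the state of the matter into the outgoing radiation. Interactions behind the
horizon spoil the exact unitarity of this process \cite{GP}, but much of the information
escapes even when the FBC is random. Lloyd found the fidelity $(8/3\pi)^2$ when the matter
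and the radiation have equal dimensions \cite{Lloyd}. Lloyd and Preskill showed that the
fidelity is close to one when the matter space is much smaller \cite{LP}. Both results
assume a fixed, maximally entangled state at the horizon.

Ahn \cite{Ahn} observed that the state at the horizon is a second boundary condition, which
he called the Hawking boundary condition (HBC), and asked whether evaporation can be
controlled through it. He compared the Unruh vacuum \cite{Unruh} with one singly excited
state and found, for a fixed decoder, that the fidelity can fall from one to zero. Later work
on the related non-isometric codes points the other way. Overlaps of states of
subexponential complexity are preserved \cite{AEHPV}, and the S-matrix tolerates infalling
agents of polynomial complexity \cite{KP}. These results leave open how much excitation is
needed for control, and what can be achieved by an HBC of unlimited complexity that is
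tailored to the FBC.

The purpose of this paper is to answer both questions for a random FBC. We first allow the
HBC to range over an arbitrary finite-dimensional subspace. We prove that control is
impossible below a threshold, result (I), and give an explicit controlling state above it,
result (II). We then apply these to all Unruh excited states with at most $m$ quanta and
obtain the phase diagram, result (III). Finally we return to Lloyd's model. The closest
mathematical result known to us is that of Ma, Tan and Wright \cite{MTW}: a random
$k$-dimensional code in dimension $N$ corrects $d$ unknown Pauli errors when $d\ll N/k$. Our
task is different, since the decoder knows the excitation but the excitation need not be
unitary. In the same notation our threshold is $d\sim Nk$.

Let the matter space $H_M$ have dimension $k\ge2$. We identify an HBC
$\sum X_{ij}|i\rangle_{out}|j\rangle_{in}$ with the operator $X:H_{in}\to H_{out}$, and an FBC
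$\sum G_{jl}\,{}_M\langle l|\,{}_{in}\langle j|$ with the matrix $G$. Up to normalization, the
final-state projection is
\begin{equation}
|\psi\rangle_M\ \longmapsto\ XG|\psi\rangle .
\end{equation}
The operator norm is written $\|\cdot\|$ and the Schatten norms $\|\cdot\|_p$, so a normalized
HBC has $\|X\|_2=1$. Logarithms are natural, and $\lesssim$ hides a universal constant. The
entries of $G$ are independent standard complex Gaussians. In finite dimensions this is the
Haar-random FBC of Refs.~\cite{Lloyd,LP}. In a Fock space it is the limit in which the cutoff
is removed, and $XG$ remains well defined because $\E\|XG\|_2^2=k\|X\|_2^2$.

To measure the transfer, let the matter be maximally entangled with a reference system. By
Uhlmann's theorem, the largest fidelity with which this entanglement can be recovered from
the radiation is
\begin{equation}
F(T)=\frac{\|T\|_1^2}{k\,\|T\|_2^2}\in[1/k,1],\qquad T=XG .
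\label{F}
\end{equation}
We set $F(0)=1/k$. The optimal decoder depends on the two boundary conditions but not on the
state of the matter. The low fidelities reported in Refs.~\cite{Ahn,other} refer to particular
decoders. For example, Ahn's excited state with the HM final state gives
$T\propto\sum_{l=1}^N\sqrt{l+1}\,|l+1\rangle\langle l|S$, with $S$ unitary, for which $F\to8/9$ as
$N\to\infty$.

For a normalized HBC we define
\begin{equation}
f(X)=\frac1k\,\E\|XG\|_1\le1 .
\end{equation}
This number depends only on $k$ and the Schmidt coefficients of $X$. The Cauchy--Schwarz
inequality gives $\E F(XG)\ge f(X)^2$. If $p_J(X)$ is the sum of the $J$ largest eigenvalues of
$XX^\dagger$, then
\begin{equation}
f(X)^2\ge1-p_J(X)-\frac kJ,\qquad f(X)\le\sqrt{J/k}+\sqrt{1-p_J(X)} .
\label{fbounds}
\end{equation}
For the first bound, let $X_s$ be the part of $X$ on which the eigenvalues of $XX^\dagger$ are at most
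$1/J$, and put $\theta=\|X_s\|_2^2\ge1-p_J$. Wick's theorem gives $\E\|X_sG\|_2^2=k\theta$ and
$\E\|X_sG\|_4^4\le k\theta^2+k^2\theta/J$. We have $\|XG\|_1\ge\|X_sG\|_1$, and H\"older's
inequality gives $(\E\|T\|_1)^2\ge(\E\|T\|_2^2)^3/\E\|T\|_4^4$. Hence
$f^2\ge\theta^2/(\theta+k/J)\ge\theta-k/J$. For the second bound, split off the $J$ leading Schmidt
terms and apply $\|T\|_1\le\sqrt{\operatorname{rank}T}\,\|T\|_2$ to each part.

Now suppose that an agent learns $G$ and then selects the HBC from a subspace $\K$ of
dimension $d$. With an orthonormal basis $X_1,\dots,X_d$ of $\K$, put
\begin{equation}
W_{out}=\sum_aX_aX_a^\dagger,\qquad W_{in}=\sum_aX_a^\dagger X_a,\qquad
w=\max(\|W_{out}\|,\|W_{in}\|).
\end{equation}
Up to a transposition, these operators are the two partial traces of the projector $P_\K$. They
do not depend on the basis, so every normalized $X\in\K$ obeys $XX^\dagger\le W_{out}$ and
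$X^\dagger X\le W_{in}$. We also define
\begin{equation}
\Lambda=\ln(ed)+\max\{0,\ln(1/w)\},\qquad \epsilon=\sqrt{w\Lambda^3/k}.
\end{equation}

(I) \emph{For every $\K$ and every $k$,}
\begin{equation}
\E\sup_{X\in\K,\ \|X\|_2=1}\big|F(XG)-f(X)^2\big|\ \lesssim\ \epsilon^{1/3}.
\label{I}
\end{equation}

The supremum is inside the expectation. Thus, when $\epsilon$ is small, knowledge of the FBC
is of no use for either lowering or raising the fidelity.

The proof uses three standard estimates. Here $\mathcal N(B,u)$ is the number of
operator-norm balls of radius $u$ needed to cover a set $B$.

(a) The noncommutative Khintchine inequality \cite{Pisier}. For real standard Gaussians $\gamma_i$
and $p\ge1$, the quantity $(\E\|\sum\gamma_iA_i\|_{2p}^{2p})^{1/2p}$ is $\lesssim\sqrt p$ times the
larger of $\|\sum A_iA_i^\dagger\|_p^{1/2}$ and $\|\sum A_i^\dagger A_i\|_p^{1/2}$.

(b) The dual Sudakov inequality \cite{LT}. If $B$ is the unit ball of a finite-dimensional
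Euclidean space of operators and $\zeta$ is a standard Gaussian vector in that space, then
$\ln\mathcal N(B,u)\lesssim(\E\|\zeta\|/u)^2$.

(c) The chaos bound of Krahmer, Mendelson and Rauhut (Theorem 3.1 of Ref.~\cite{KMR},
combined with Dudley's integral). Let $\mathcal A$ be a set of matrices with $\|A\|\le\alpha$ and
$\|A\|_2\le\alpha_2$, and let $\gamma=\int_0^\infty\sqrt{\ln\mathcal N(\mathcal A,u)}\,du$. For a
standard Gaussian vector $\zeta$,
\begin{equation}
\E\sup_{A\in\mathcal A}\big|\,\|A\zeta\|^2-\E\|A\zeta\|^2\big|\lesssim\gamma^2+\gamma\alpha_2+\alpha\alpha_2 .
\label{KMR}
\end{equation}

None of these involves the dimensions of $H_{in}$ and $H_{out}$. They extend to Fock spaces
by truncation, which does not increase any of the norms or distances involved. Covering
estimates of type (b) have been used in a similar way for Pauli measurements \cite{Liu}.

We may assume $\epsilon\le1$, and we set $\eta=\epsilon^{2/3}$. The first step is to cover the
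unit ball $B=\{X\in\K:\|X\|_2\le1\}$. Both $\Tr W_{out}^p$ and $\Tr W_{in}^p$ are at most
$w^{p-1}d$. Applying (a) to the real basis $X_a,\ iX_a$ with $p=\Lambda$ therefore gives
$\E\|\zeta\|\lesssim\sqrt{w\Lambda}$. From (b), and from a volume comparison using
$\|X\|\le\sqrt w\,\|X\|_2$,
\begin{equation}
\ln\mathcal N(B,u)\lesssim\frac{w\Lambda}{u^2},\qquad
\ln\mathcal N(B,u)\le2d\ln\Big(1+\frac{2\sqrt w}{u}\Big).
\label{cover}
\end{equation}
We use the second bound for $u<\sqrt{w/d}$ and the first for $\sqrt{w/d}\le u\le\sqrt w$.
Beyond $\sqrt w$ one ball suffices. Hence
\begin{equation}
\int_0^\infty\!\sqrt{\ln\mathcal N(B,u)}\,du\lesssim\sqrt{w\ln(ed)}+\sqrt{w\Lambda}\,\ln d
\lesssim\epsilon\sqrt k .
\end{equation}

The second step shows that two HBCs which are close in operator norm have nearly the same
effect, although they may be orthogonal as states. Let $\mathcal A$ consist of the linear maps
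\begin{equation}
G\longmapsto ZG+DGQ,\qquad Z,D\in B,\quad\|D\|\le\eta/\sqrt k,\quad Q=Q^\dagger,\quad\|Q\|\le1,
\end{equation}
where $Q$ acts on $H_M$. For this set we can take $\alpha=2\sqrt w$ and $\alpha_2=2\sqrt k$. Two of
its members differ in operator norm by at most
$\|Z-Z'\|+\|D-D'\|+\eta k^{-1/2}\|Q-Q'\|$. The allowed $Q$ form the unit ball of a normed space of
real dimension $k^2$, whose entropy integral is $\lesssim k$. Thus
$\gamma\lesssim\epsilon\sqrt k+\eta\sqrt k\lesssim\eta\sqrt k$. Writing $\Omega$ for the supremum in
Eq.~(\ref{KMR}), we obtain
\begin{equation}
\E\,\Omega\lesssim\eta k .
\label{Omega}
\end{equation}
Take normalized $X,X'\in\K$ with $\|X-X'\|\le\eta/\sqrt k$. Put $Z=(X+X')/2$, $D=(X-X')/2$,
$M=(XG)^\dagger XG$ and $M'=(X'G)^\dagger X'G$. Then
\begin{equation}
\|ZG+DGQ\|_2^2-\|ZG-DGQ\|_2^2=\Tr[(M-M')Q].
\end{equation}
For fixed $X,X',Q$ this has mean zero, because $X$ and $X'$ have the same norm. Maximizing over
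$Q$ gives $\|M-M'\|_1\le2\Omega$. The Powers--St\o rmer inequality
$\|\sqrt M-\sqrt{M'}\|_2^2\le\|M-M'\|_1$ \cite{PS} now yields, for all such pairs at once,
\begin{equation}
\big|\,\|XG\|_1-\|X'G\|_1\big|\le\sqrt{2k\Omega},\qquad |f(X)-f(X')|\lesssim\sqrt\eta .
\label{cont}
\end{equation}

The third step treats a net. By Eq.~(\ref{cover}), the unit sphere of $\K$ has an
$(\eta/\sqrt k)$-net $\mathcal E$ in operator norm with $\ln|\mathcal E|\lesssim(\epsilon k/\eta)^2$.
For normalized $X\in\K$ and any $H$ we have both $\|XH\|_1\le\|H\|_2$ and
$\|XH\|_1\le\sqrt{kw}\,\|H\|_2$. So $G\mapsto\|XG\|_1$ is Lipschitz with constant
$\min(1,\sqrt{kw})$, and Gaussian concentration \cite{LT} gives
\begin{equation}
\E\max_{X\in\mathcal E}\big|\,\|XG\|_1-kf(X)\big|\lesssim\sqrt{kw}+\sqrt{\ln|\mathcal E|}
\lesssim\frac{\epsilon k}{\eta}.
\end{equation}
Combining this with Eqs.~(\ref{Omega}) and (\ref{cont}), we find
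\begin{equation}
\E\sup_X\Big|\frac{\|XG\|_1}{k}-f(X)\Big|\lesssim\frac\epsilon\eta+\sqrt\eta=2\epsilon^{1/3}.
\label{trace}
\end{equation}

It remains to normalize. Let $y=\|XG\|_2^2/k$. The choice $D=0$ shows that $|y-1|\le\Omega/k$ for
every normalized $X\in\K$. Since $\|XG\|_1/k=\sqrt{Fy}$ and $F\le1$, we have
$|\sqrt F-\|XG\|_1/k|\le\Omega/k$. Together with Eqs.~(\ref{Omega}) and (\ref{trace}), this proves
Eq.~(\ref{I}).

In the same regime the agent cannot approach any prescribed transfer operator. For a fixed
$Y:H_M\to H_{out}$ with $\|Y\|_2=1$,
\begin{equation}
\E\sup_{X\in B}|\Tr Y^\dagger XG|^2=\Tr Y^\dagger W_{out}Y\le w,
\label{nosteer}
\end{equation}
whereas $\|XG\|_2^2\ge k-\Omega$ for all normalized $X\in\K$. The largest normalized overlap with
$Y$ thus tends to zero in probability as $\epsilon\to0$. On the other side of the threshold the
situation is reversed.

(II) \emph{Let $\|Y\|_2=1$, and let the range of $Y$ lie in the spectral subspace on which
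$W_{out}\ge v>0$. With $U=W_{out}^{-1}Y$, the HBC $X_G=\sum_a\Tr[(X_aG)^\dagger U]\,X_a\in\K$
satisfies}
\begin{equation}
\E\|X_GG-Y\|_2^2=k\Tr Y^\dagger W_{out}^{-1}Y\le k/v .
\label{II}
\end{equation}

To prove this, write $x_a=\Tr[(X_aG)^\dagger U]$. Then $\E[x_aG]=X_a^\dagger U$, so
$\E[X_GG]=W_{out}U=Y$. The second moment $\sum_{a,b}\E[\bar x_bx_a\Tr(X_bG)^\dagger X_aG]$ has two Wick
contractions. One is $\|Y\|_2^2$. The other contracts $\bar x_b$ with $x_a$ and uses
$\E\Tr(X_bG)^\dagger X_aG=k\delta_{ab}$, giving $k\sum_a\|X_a^\dagger U\|_2^2=k\Tr U^\dagger W_{out}U$. This is
Eq.~(\ref{II}).

Equation~(\ref{F}) implies $|\sqrt{F(T)}-\sqrt{F(Y)}|\le2\|T-Y\|_2$. Choosing $Y$ of rank one along
the top eigenvector of $W_{out}$, we obtain
\begin{equation}
\E\inf_{X\in\K}\sqrt{F(XG)}\le\frac1{\sqrt k}+2\sqrt{\frac{k}{\|W_{out}\|}} .
\label{erase}
\end{equation}
The radiation is then close to one fixed state, and the information is erased. Whenever
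$\|W_{in}\|=\|W_{out}\|$, as in both models below, results (I) and (II) locate the onset of control
at $w=k$, up to the factor $\Lambda^3$. Lloyd and Preskill noted that one boundary condition can
compensate for the other \cite{LP}. Result (II) shows how large a space of HBCs makes such
compensation possible.

We now turn to the Unruh excited states of a bosonic field. Consider $n$ successive time slots,
each containing wave packets of $q$ fixed frequencies $\omega_i$. Their Planck occupation numbers at
the Hawking temperature $T_H$ are $\nu_i=(e^{\omega_i/T_H}-1)^{-1}=\sinh^2r_i$. Each outside mode $b$
has an inside partner $c$, and the Unruh vacuum is annihilated by
\begin{equation}
a_1=b\cosh r-c^\dagger\sinh r,\qquad a_2=c\cosh r-b^\dagger\sinh r .
\end{equation}
Let $\hat N=\sum(a_1^\dagger a_1+a_2^\dagger a_2)$, summed over all $nq$ pairs, count the quanta above
that vacuum. Let $\K_m$ be the subspace $\hat N\le m$, with projector $P_m$. The one-quantum
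excitation considered by Ahn belongs to $\K_1$. We are interested in the worst case,
\begin{equation}
F_{\min}=\inf_{X\in\K_m,\ \|X\|_2=1}F(XG).
\end{equation}

Put $g(x)=(1+x)\ln(1+x)-x\ln x$. Let $s(t)=g(\sinh^2t)$ for $t\ge0$, which is the entanglement
entropy of a two-mode squeezed vacuum, and let $s(t)=0$ for $t<0$. Define
\begin{align}
R_-(\mu)&=\inf_{0<z<1}\Big\{-\mu\ln z-\sum_{i=1}^q\ln\big[(1-z)(1+\nu_i+\nu_iz)\big]\Big\},
\label{Rminus}\\
R_+(\mu)&=\min_{x_i\ge0,\ \sum x_i\le\mu}\ \sum_{i=1}^q s\big(r_i-\arsinh\sqrt{x_i/2}\big).
\label{Rplus}
\end{align}
Both functions are continuous. The first increases with $\mu$. The second decreases until it
vanishes at $\mu_B=2\sum_i\nu_i$.

(III) \emph{Let $n\to\infty$ with $m=\lfloor\mu n\rfloor$, $\mu>0$, and $n^{-1}\ln k\to R\ge0$. Then, in
probability,}
\begin{equation}
\begin{aligned}
F_{\min}&\to1 &&\text{if }\ R_-(\mu)<R<R_+(\mu),\\
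F_{\min}-1/k&\to0 &&\text{if }\ R<R_-(\mu)\ \text{ or }\ R>R_+(\mu).
\end{aligned}
\label{III}
\end{equation}

We begin the proof by computing $w$. The exchange $b\leftrightarrow c$ preserves $\hat N$, so
$\|W_{in}\|=\|W_{out}\|$. For $0<z<1$, the operator $(1-z)^{2nq}z^{\hat N}$ is a thermal state of the
modes $a_1,a_2$ with occupation $z/(1-z)$. Since $b=a_1\cosh r+a_2^\dagger\sinh r$, its outside marginal
$\rho_z$ is a product of thermal states with occupations $[\nu_i+(1+\nu_i)z]/(1-z)$. From
$P_m\le z^{-m}z^{\hat N}$ we get
\begin{equation}
W_{out}\le z^{-m}\Tr_{in}z^{\hat N}=z^{-m}(1-z)^{-2nq}\rho_z .
\label{Wbound}
\end{equation}
The largest eigenvalue of $\Tr_{in}z^{\hat N}$ belongs to the outside vacuum $|0\rangle$ and equals
$\chi(z)^n$, where
\begin{equation}
\chi(z)=\prod_i\frac1{(1-z)(1+\nu_i+\nu_iz)} .
\end{equation}
Hence $w\le e^{nR_-(\mu)}$.

Conversely, expanding in $z$ shows that $|0\rangle$ is an eigenvector of $W_{out}$. Its eigenvalue $v$ is
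the sum of the coefficients of $z^0,\dots,z^m$ in $\chi(z)^n$. The coefficients of $\chi$ are
nonnegative. After weighting by powers of $z$ and normalizing, they form a probability distribution
with mean $z\chi'/\chi$, which runs from $0$ to $\infty$ on $(0,1)$. Choose $z$ so that this mean is
$\mu-\delta$. The law of large numbers gives
$v\ge(1-o(1))\chi(z)^nz^{-(\mu-2\delta)n}\ge(1-o(1))e^{nR_-(\mu-2\delta)}$. Letting $\delta\to0$,
\begin{equation}
w=e^{n[R_-(\mu)+o(1)]},\qquad v=e^{n[R_-(\mu)+o(1)]}.
\end{equation}
Also $d=\binom{2nq+m}{m}$, so $\Lambda=O(n)$. If $R<R_-$, Eq.~(\ref{erase}) gives
$F_{\min}-1/k\to0$. If $R>R_-$, then $\epsilon$ is exponentially small, and (I) reduces the problem to
the study of $f$ on $\K_m$.

Next we need the least entanglement compatible with a given mean number of quanta. For this we use
Theorem 1(b,c) of Gao and Adesso \cite{GA}, which extends Refs.~\cite{Giedke,Adesso}. For a pure state
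of finite energy it says that the entanglement entropy $S$ is at least
$\sum_{\rm pairs}\mathcal G(V)$. Here $V$ is the covariance matrix of one pair, and $\mathcal G(V)$ is the
least entanglement of a pure two-mode Gaussian state with covariance $\Gamma\le V$.

Normalize the vacuum covariance to the identity, and let $V_t$ be the covariance of the two-mode
squeezed vacuum with parameter $t$. Any such $\Gamma$ equals
$(S_1\oplus S_2)V_t(S_1\oplus S_2)^{T}$ with $t\ge0$ and $\det S_1=\det S_2=1$, and its entanglement is
$s(t)$. If the pair holds $x$ quanta on average, then
\begin{align}
4(x+1)&\ge\Tr V_r^{-1}\Gamma\nonumber\\
&=\cosh2r\cosh2t\,(\|S_1\|_2^2+\|S_2\|_2^2)-2\sinh2r\sinh2t\,\Tr\sigma_zS_1\sigma_zS_2^T\nonumber\\
&\ge4\cosh(2r-2t),
\end{align}
by the Cauchy--Schwarz inequality and $\|S_j\|_2^2\ge2$. Thus $t\ge r-\arsinh\sqrt{x/2}$. For $t>0$ we have
$s'(t)=2\vartheta/\sinh\vartheta$ with $\vartheta=\ln\coth t$, so $s$ is nondecreasing and convex. It
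follows that $s(r-\arsinh\sqrt{x/2})$ is convex in $x$. Averaging over the time slots with Jensen's
inequality, we conclude that
\begin{equation}
S\ge nR_+\big(\langle\hat N\rangle/n\big).
\label{ent}
\end{equation}

An entropy bound does not by itself control $p_J$. We now show that the constraint $\hat N\le m$
supplies what is missing:
\begin{equation}
\sup_{X\in\K_m,\ \|X\|_2=1}p_J(X)\to0\qquad\text{for }J=\lceil e^{nR'}\rceil,\quad 0<R'<R_+(\mu).
\label{pJ}
\end{equation}
Statements of this kind are known for functions on the Boolean cube \cite{PolSam}, and there is a
related rank bound for qubits \cite{Beigi}. We give a moment argument that applies to Fock space.

Let $\Pi$ project onto at most $\kappa n$ particles on one side of the horizon. Equation~(\ref{Wbound})
with $z=1/2$ and a Chernoff bound give $\Tr(1-\Pi)W_{out}\le e^{-n}$ for a sufficiently large constant
$\kappa$. The same holds inside. Therefore $\|X-\Pi X\Pi\|_2\le2e^{-n/2}$ for every normalized $X\in\K_m$.
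Let $P$ project onto the $J$ leading outside Schmidt vectors of $X$, and let $|\xi\rangle$ be the state
corresponding to $\Pi PX\Pi$. It has norm at most one and Schmidt rank at most $J$, and
\begin{equation}
p_J(X)-2e^{-n/2}\le|\langle X|\xi\rangle|\le\|P_m|\xi\rangle\| .
\label{overlap}
\end{equation}

Choose $\mu'>\mu$ and $0<\delta<1$ with $R'+2q\,g(\delta/q)<R_+(\mu')$, and put $j=\lfloor\delta n\rfloor$. Choose a
constant $\beta>\mu'$ such that $\langle\hat N\rangle\le\beta n$ for all states with at most $(\kappa+1)n$ particles
on each side. This is possible because $\hat N$ is quadratic. Define
\begin{equation}
L=1-\frac{\hat N}{\beta n},\qquad h_l=\langle\xi|L^l|\xi\rangle .
\end{equation}
Each term of $\hat N$ has degree at most two in the $2nq$ outside operators $b,b^\dagger$. The Schmidt rank
of $L^j|\xi\rangle$ is therefore at most
\begin{equation}
J\binom{2nq+2j}{2j}\le Je^{2nq\,g(\delta/q)},
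\end{equation}
which is less than $e^{nR_+(\mu')}$ for large $n$. By Eq.~(\ref{ent}) this vector, if nonzero, has
$\langle\hat N\rangle\ge\mu'n$ after normalization. In other words, $h_{2j+1}\le(1-\mu'/\beta)h_{2j}$.

Each factor of $L$ changes the particle number on either side by at most one. So $h_0,\dots,h_{2j+1}$ are
also moments of the compression of $L$ to the states with at most $(\kappa+1)n$ particles on each side.
That compression is positive, and hence the ratios $h_{l+1}/h_l$ are nondecreasing for $l\le2j$ (unless
$h_{2j}=0$, when the next bound is trivial). Consequently
\begin{equation}
(1-\mu/\beta)^{2j}\,\|P_m|\xi\rangle\|^2\le h_{2j}\le(1-\mu'/\beta)^{2j},
\end{equation}
where the first inequality is the spectral theorem for $\hat N$. Thus $\|P_m|\xi\rangle\|$ is exponentially
small, uniformly in $X$, and Eq.~(\ref{overlap}) gives Eq.~(\ref{pJ}). Taking $R<R'<R_+$ in
Eq.~(\ref{fbounds}) shows that $f\to1$ uniformly on $\K_m$. Together with (I), this proves the first line of
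Eq.~(\ref{III}).

Finally let $R>R_+(\mu)$. By continuity there are $x_i$ with $\sum x_i<\mu$ for which the sum in
Eq.~(\ref{Rplus}) is less than some $R'<R$. Put each pair in the two-mode squeezed vacuum with parameter
$t_i=\max\{0,r_i-\arsinh\sqrt{x_i/2}\}$, which holds $2\sinh^2(r_i-t_i)\le x_i$ quanta on average. Apply the law
of large numbers both to $\hat N$ and to the logarithms of the Schmidt probabilities. It shows that the
product state is within $o(1)$ of a normalized $X\in\K_m$, and that $p_J(X)\to1$ for
$J=\lceil e^{nR'}\rceil$. Equation~(\ref{fbounds}) gives $f(X)\to0$. Since $\|XG\|_2^2/k$ has mean one and
variance at most $1/k$, it follows that $F(XG)\to0$ in probability. This completes the proof of (III).

Result (III) answers Ahn's question. We have $R_-(0)<0$, while $R_+(0)=\sum_ig(\nu_i)$ is the thermal
entropy per time slot. Since $\K_m$ grows with $m$, letting $\mu\to0$ shows that any $m=o(n)$ quanta leave
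every rate below the thermal entropy intact. This holds for arbitrary superpositions, even when they are
chosen with full knowledge of the FBC. In particular, a single quantum cannot suppress the transfer.

At finite density there are two different ways to interfere. Large messages, with $R>R_+$, are blocked by
removing entanglement from the horizon, which needs no knowledge of $G$. Small messages, with $R<R_-$, are
erased by the tailored state $X_G$. An agent ignorant of $G$ has only the first option, because
$\E F\ge f^2\to1$ whenever $R<R_+$. The second option appears at the density $\mu_1$ where $R_-$ vanishes,
and the surviving range closes at the density $\mu_*$ where $R_-=R_+$. The inequality
$(1-z)(1+\nu+\nu z)<e^{\nu(1-z^2)}\le z^{-2\nu}$ gives $R_-(\mu_B)>0$, and hence
\begin{equation}
0<\mu_1<\mu_*<\mu_B .
\end{equation}
Here $\mu_B$ is the density of quanta in the unentangled vacuum of the modes $b$ and $c$. An informed agent
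can thus defeat every rate with strictly fewer quanta than it takes to disentangle the horizon. For a single
frequency, the optimal $z$ in Eq.~(\ref{Rminus}) is the positive root of
$\nu(\mu+2)z^2+(\mu+1)z=\mu(1+\nu)$. At $\nu=1$ the formulas give $\mu_1\approx0.40$, $\mu_*\approx0.77$ and
$\mu_B=2$.

One may also ask whether the HBC can improve the transfer. Consider the micro-canonical setting of
Refs.~\cite{HM,Lloyd} with $n$ qubit pairs, so that $N=2^n$ and the vacuum is $X=I/\sqrt N$. A pair is excited
by applying a Pauli matrix. Let $\K$ be spanned by the states with at most $\tau n$ excited pairs. Then
\begin{equation}
W_{out}=W_{in}=\frac dN\,I,\qquad d=\sum_{l\le\tau n}\binom nl3^l=e^{n[H(\tau)+\tau\ln3+o(1)]}
\quad(\tau\le3/4),
\end{equation}
where $H$ is the binary entropy. By Eqs.~(\ref{nosteer}) and (\ref{II}), for $\tau\le3/4$ the agent can realize
any prescribed isometric S-matrix at rate $R$ if
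\begin{equation}
H(\tau)+\tau\ln3>\ln2+R,
\end{equation}
and cannot if the inequality is reversed.

Lloyd's case is $k=N$. For $\tau<3/4$ the ratio $w/k=d/N^2$ is exponentially small, so (I) applies. The function
$f$ is concave and unitarily invariant in $X^\dagger X$, so it is largest at the vacuum. There it tends to
$8/3\pi$ by the quarter-circle law. Therefore
\begin{equation}
\sup_{X\in\K}F(XG)\to(8/3\pi)^2\quad(\tau<3/4),\qquad
\sup_{X\in\K}F(XG)\to1\quad(\tau>3/4),
\end{equation}
in probability. To prove the second limit, let $G_\delta^{-1}$ invert $G$ on the singular values that are at least
$\delta\sqrt N$ and vanish on the rest, and put $X_0=G_\delta^{-1}/\sqrt N$. The quarter-circle law gives
$\|X_0G-I/\sqrt N\|_2^2=O(\delta)+o(1)$. The distribution of $X_0$ is invariant under right multiplication by
unitaries, so all its Pauli coefficients have the same mean square. Hence
$\E\|X_0-P_\K X_0\|_2^2\le(1-d/N^2)/(\delta^2N)$. For $\tau>3/4$ we have $d/N^2\to1$, and $\|G\|\le3\sqrt N$ with
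probability tending to one. So $\|(P_\K X_0)G-X_0G\|_2\to0$, and letting $\delta\to0$ proves the claim.

These conclusions are statements about the final-state model with a random FBC. Backreaction and greybody
scattering are neglected, and we draw no conclusion about the lifetime of the black hole. The fidelity is that
for recovering entanglement, not the worst case over individual matter states. We have not determined its value
on the phase boundaries, and the exponent in Eq.~(\ref{I}) is not claimed to be optimal. Within the model,
the horizon state does offer the control that Ahn suggested, but only at the price of an extensive number of
quanta, and Eqs.~(\ref{Rminus})--(\ref{III}) give that price exactly.

\end{document}
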